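\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\codim}{codim}

\title[Minors of sparse random matroids]{Minors of sparse random matroids: exact hitting times, and optimal universality over every field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Add random columns with $k\ge3$ nonzero entries, one at a time, to a matrix with $n$ rows. Cooper, Frieze and Pegden asked for the precise number of columns needed before the column matroid contains a given minor, and for the behaviour over fields other than $\F_2$. Gao and Nelson located the threshold to within $o(n)$ columns over finite fields and conjectured the answer for all fields.

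We prove three results, each holding with high probability. First, over a prime field, or over any finite field if the entries have full support, a fixed non-free representable matroid appears at the very step at which the corank of the matrix reaches its own. In particular, the binary process becomes non-graphic and non-regular exactly at its third linear dependency. Second, both conjectures of Gao and Nelson are true. Third, $\eps n$ columns after the threshold the matroid contains every matroid with a representation of size $cn/\log n$ over a given finite set of available scalars. In the binary case it contains all binary matroids on $c\sqrt n$ elements and a projective geometry with $cn$ points. These sizes are optimal up to the constant $c$.
\end{abstract}

\maketitle

\section{Introduction}

We use the model of Gao and Nelson \cite{GN}. Fix an integer $k\ge3$, a field $\F$, and a permutation-invariant probability mass function $\cP$ on $(\F^*)^k$. The members of the support of $\cP$ are called \emph{types}, and the elements of $[n]$ are called \emph{vertices}. A \emph{random column} is a vector
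\[
\sigma_1e_{v_1}+\dots+\sigma_ke_{v_k}\in\F^n,
\]
where $(v_1,\dots,v_k)$ is a uniformly random tuple of distinct vertices and $\sigma$ is an independent sample from $\cP$. We regard the tuple and the type as part of the data of the column. Let $M_m$ be the matroid represented by the first $m$ terms of a sequence of independent random columns. For $\F=\F_2$ this is the model of Cooper, Frieze and Pegden \cite{CFP}.

The \emph{corank} of a matroid is its size minus its rank. Let $\nu_m$ be the corank of $M_m$, and put
\[
\tau_s=\min\{m:\nu_m=s\},\qquad \tau(N)=\min\{m: M_m\text{ has an $N$-minor}\}.
\]
Let $\F_0$ be the subfield of $\F$ generated by the ratios $\sigma_i/\sigma_j$, over all types $\sigma$. Scaling the columns shows that every minor of $M_m$ is $\F_0$-representable. Finally, define
\[
\Psi_d(a)=e^{-da^{k-1}}-1+da^{k-1}-\tfrac{k-1}{k}\,da^k,\qquad
\psi(d)=\max_{0\le a\le1}\Psi_d(a),\qquad d_k=\sup\{d:\psi(d)=0\}.
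\]
The number $d_k/k$ is the $k$-XORSAT threshold \cite{DM,PS}; for example, $d_3/3\approx0.918$. All constants may depend on $k$, $\F$ and $\cP$, and ``w.h.p.'' means with probability tending to $1$ as $n\to\infty$.

\subsection*{Previous results}
Cooper, Frieze and Pegden \cite{CFP} proved for $\F=\F_2$ that a fixed binary matroid $N$ is w.h.p.\ a minor of $M_m$ if $k$ and $m/n$ are large in terms of $N$. They asked whether $k$ can be reduced to $3$. They also asked for the precise number of columns needed to obtain the Fano plane, or to make the matroid non-graphic or non-regular, and they asked about other fields.

The best previous result is due to Gao and Nelson \cite{GN}. It holds for every $k\ge3$, under the hypothesis
\begin{equation}\label{H}
\F=\F_q,\text{ and either $q$ is prime or $\cP$ is positive on all of }(\F_q^*)^k.\tag{H}
\end{equation}
They proved that $\tau(N)=(d_k/k+o(1))n$ w.h.p.\ for every fixed simple $\F_q$-representable matroid $N$ with a circuit, and they remarked that their method extends to all finite fields. They conjectured the same threshold for zero-one matrices over $\mathbb Q$, and more generally for every field and every such $\F_0$-representable $N$ \cite[Conjectures 6 and 7]{GN}. They also asked whether the columns are linearly independent below the threshold for every $\cP$ over $\mathbb Q$, and they listed minors of growing size as an open problem.

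More is known for dense uniformly random matrices, whose law is invariant under row operations. Improving on Altschuler and Yang \cite{AY}, Gao, Mausberg and Nelson \cite{GMN} proved a hitting time theorem in that model. Ascoli et al.\ \cite{AFFMP} proved that a uniformly random binary matroid on $n$ elements w.h.p.\ contains all binary matroids on $c\sqrt n$ elements as minors. The sparse model has no such invariance.

\subsection*{New results}
Corank does not increase on taking minors, so $\tau(N)\ge\tau_s$ if $N$ has corank $s$. Our first theorem says that this is the only obstruction.

\begin{theorem}\label{thm:hit}
Assume \eqref{H}, and let $N$ be a fixed $\F_q$-representable matroid of corank $s\ge1$. Then w.h.p.
\[
\tau(N)=\tau_s.
\]
Moreover, there is $c>0$ such that $\Pr(\tau_{s+1}-\tau_s>T)\le e^{-cT}+o(1)$ for all fixed integers $s,T\ge1$. In particular, $\tau(N)-\tau_1$ is bounded in probability.
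\end{theorem}

By Tutte's theorems \cite{Ox}, the binary excluded minors for graphic matroids are $F_7^*$, $F_7$, $M^*(K_5)$ and $M^*(K_{3,3})$, and those for regular matroids are the first two. Their coranks are $3,4,4,5$. This gives an exact answer to the question in \cite{CFP}.

\begin{corollary}
Let $\F=\F_2$ and $k\ge3$. W.h.p.\ the process becomes non-graphic and non-regular exactly at step $\tau_3$, and first has a Fano minor exactly at step $\tau_4$.
\end{corollary}

The second theorem proves both conjectures of Gao and Nelson and answers their question on linear independence.

\begin{theorem}\label{thm:fields}
Let $\F$ and $\cP$ be arbitrary, and fix $\eps>0$.
\begin{enumerate}[\rm(a)]
\item If $m\le(d_k/k-\eps)n$, then w.h.p.\ $M_m$ has no circuit.
\item If $m\ge(d_k/k+\eps)n$, then each fixed $\F_0$-representable matroid is w.h.p.\ a minor of $M_m$.
\end{enumerate}
\end{theorem}

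Part (b) is a special case of the third theorem, which determines how large the minors are.

\begin{theorem}\label{thm:univ}
Let $\F$ and $\cP$ be arbitrary. Fix $\eps>0$ and a finite set $S\subseteq\F_0$ containing $0,1,-1$. There is $c>0$ such that, if $m\ge(d_k/k+\eps)n$, then w.h.p.\ $M_m$ contains all of the following as minors simultaneously:
\begin{enumerate}[\rm(a)]
\item every matroid represented by a matrix with entries in $S$, at most $cn/\log n$ columns, and at most $cn/\log n$ nonzero entries;
\item the cycle matroid of a complete graph on at least $c\sqrt n$ vertices;
\item if $\F_0=\F_q$ is finite, every $\F_q$-representable matroid with at most $c\sqrt n$ elements;
\item if $\F_0=\F_q$ is finite, a projective geometry over $\F_q$ with at least $cn$ points.
\end{enumerate}
\end{theorem}

For $m=O(n)$, all four parts are optimal up to the value of $c$. For (b) and (d), count elements. For (a) and (c), note that $M_m$ has at most $3^m$ minors. There are $e^{\Omega(t\log t)}$ non-isomorphic $3$-connected cubic graphs on $2t$ vertices, and their cycle matroids are non-isomorphic by Whitney's theorem. There are at least $2^{\lfloor t^2/4\rfloor}/t!$ non-isomorphic $\F_q$-representable matroids on $t$ elements, since the labelled matroid of $[I\mid D]$ determines the support of $D$.

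Thus, in the binary case, the matroid passes within $2\eps n$ steps from having no circuit to having a projective geometry minor on a positive proportion of its elements.

The assumption that $\cP$ is discrete, which is part of the model of \cite{GN}, cannot be dropped. With independent continuous real entries the matroid is almost surely transversal, and so has no $M(K_4)$-minor. We do not determine the exact hitting time when \eqref{H} fails.

\subsection*{Methods}
Theorem \ref{thm:hit} is proved by a switching argument on a matrix together with its kernel. If the dual matroid misses a point, a bounded change creates that point. There are many more ways to make this change than to undo it.

For Theorem \ref{thm:univ}, the difficulty is that all circuits have linear size, so no small set of columns contains a nontrivial minor. We reserve a small set of vertices and contract all columns that avoid it. This makes more than half of the unit vectors vanish. Many of the other columns then have only two or three nonzero entries, and we use them as the wires and gates of a linear circuit.

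\section{Preliminaries and the subcritical case}

We use the rank formula of Ayre, Coja-Oghlan, Gao and M\"uller \cite{ACGM} and Coja-Oghlan, Erg\"ur, Gao, Hetterich and Rolvien \cite{CEGHR}, in the form stated in \cite[Theorem 9]{GN}. Since the conventions on the entries differ between these sources, the appendix gives a short proof for our model.

\begin{lemma}\label{lem:rank}
If $m\sim dn/k$ with $d>0$ fixed, then $\nu_m/n\to\psi(d)$ in probability and in mean.
\end{lemma}

It follows that $\psi$ is nondecreasing. Also $d_k\le k$, because $\nu_m\ge m-n$.

\begin{lemma}\label{lem:girth}
There is $\delta>0$ such that w.h.p.\ every circuit of $M_{2n}$ has at least $\delta n$ elements, and every vertex lies in at most $\Delta:=\log n/\sqrt{\log\log n}$ of the first $2n$ columns.
\end{lemma}

\begin{proof}
No vertex lies in exactly one column of a circuit. So a circuit of size $j$ covers at most $kj/2$ vertices. The expected number of sets of $j<\delta n$ columns with this property is at most
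\[
\binom{2n}{j}\binom{n}{\lfloor kj/2\rfloor}\Big(\frac{kj}{2n}\Big)^{kj}\le\big(C(j/n)^{k/2-1}\big)^j,
\]
where $C=C(k)$. For small $\delta$, the sum over $1\le j<\delta n$ is $o(1)$. A given vertex lies in more than $\Delta$ columns with probability at most $(2ek/\Delta)^\Delta=o(1/n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fields}(a)]
Let $m'=\lfloor(d_k/k-\eps/2)n\rfloor\le n$, and let $m<j\le m'$. We have $\nu_j-\nu_{j-1}=1$ exactly when column $j$ lies in a circuit of $M_j$. By exchangeability of the columns and Lemma \ref{lem:girth},
\[
\E(\nu_j-\nu_{j-1})=\frac1j\,\E\,\#\{\text{elements in circuits of }M_j\}\ge\delta\big(\Pr(\nu_m\ge1)-o(1)\big),
\]
uniformly in $j$. There are $\Omega(n)$ values of $j$, while $\E\nu_{m'}=o(n)$ by Lemma \ref{lem:rank}. Hence $\Pr(\nu_m\ge1)=o(1)$.
\end{proof}

\section{The hitting time}

In this section we assume \eqref{H}. Let $p$ be the characteristic of $\F_q$, fix $s\ge1$, and put $\Gamma=\F_q^s$.

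A \emph{configuration} $\omega$ of length $m$ specifies, for each $j\in[m]$, a tuple $(v_{j,1},\dots,v_{j,k})\in[n]^k$ and a type $\sigma_j=(\sigma_{j,1},\dots,\sigma_{j,k})$. Here we allow repeated vertices. Its matrix has columns $\sum_i\sigma_{j,i}e_{v_{j,i}}$, and its \emph{weight} is
\[
w(\omega)=n^{-km}\prod_j\cP(\sigma_j).
\]
For each $m$ the weights sum to $1$. For $m\le2n$, the probability that our process begins with $\omega$ is $O(w(\omega))$, since the probability that $m$ uniform tuples each have distinct entries is bounded away from zero.

We call $(j,i)$ a \emph{slot} at the vertex $v_{j,i}$. If the columns are given labels $y_j\in\Gamma$, the \emph{value} of this slot is $\sigma_{j,i}y_j$. The labelling is a \emph{flow} if the values at each vertex sum to zero. A flow is just an $s$-tuple of kernel vectors, so a configuration of corank $\nu$ has exactly $q^{s\nu}$ flows.

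\begin{lemma}\label{lem:switch}
Fix $b\ge1$, $\gamma>0$, a vector $z\in\Gamma$, and a basis $B$ of $\Gamma$. Let $\mathcal B_m$ be the set of configurations of length $m$ and corank $s$, with at most $\Delta$ slots at each vertex, that have a flow in which
\begin{enumerate}[\rm(i)]
\item each member of $B$ is the value of at least $\gamma n$ slots, and
\item at most $b$ columns have label $z$.
\end{enumerate}
Then $w(\mathcal B_m)\le n^{-p+o(1)}$, uniformly for $m\le2n$.
\end{lemma}

\begin{proof}
Fix a type $\zeta$. For each $(a,i)\in[p]\times[k]$, fix an expression of $-\zeta_iz$ as a sum of terms $\lambda u$ with $\lambda\in\F_q^*$ and $u\in B$. If $q$ is prime, take every $\lambda$ to be $1$ and repeat terms as needed. List the terms of all $pk$ expressions as $\lambda_1u_1,\dots,\lambda_Du_D$. Here $D\ge0$ is a constant.

For each $\omega\in\mathcal B_m$, fix a flow satisfying (i) and (ii). A \emph{switching} of $\omega$ consists of a $p$-element subset of $[m+p]$ and the following distinct vertices:
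\begin{itemize}
\item \emph{donors} $x_1,\dots,x_D$, where $x_l$ has a slot of value $u_l$;
\item \emph{receivers} $r_{a,i}$ for $(a,i)\in[p]\times[k]$;
\item a \emph{sink} $x_0$.
\end{itemize}
It produces a labelled configuration $\omega'$ of length $m+p$ in three steps.
\begin{enumerate}[(1)]
\item For each $l\in[D]$, multiply the coefficient of every slot at $x_l$ by $\lambda_l$.
\item For each $l\in[D]$, move the first slot of value $\lambda_lu_l$ at $x_l$ to the receiver whose expression contains the $l$th term. Move all other slots at the donors to the sink.
\item Insert $p$ new columns in the chosen positions. The $a$th has vertices $(r_{a,1},\dots,r_{a,k})$, type $\zeta$, and label $z$.
\end{enumerate}

The resulting labelling is a flow. Step (1) preserves all the zero sums. The donors end with no slots. The receiver $r_{a,i}$ gains total value $-\zeta_iz$ in step (2) and $\zeta_iz$ in step (3). The sink gains
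\[
-\sum_l\lambda_lu_l=p\sum_i\zeta_iz=0.
\]

Step (1) does nothing if $q$ is prime. Otherwise $\cP$ has full support, and step (1) changes the types of at most $D\Delta=o(\log n)$ columns. In both cases
\begin{equation}\label{eq:weight}
w(\omega')\ge n^{-kp-o(1)}w(\omega).
\end{equation}

By (i), each donor can be chosen in at least $\gamma n/\Delta-D$ ways, and $m\ge\gamma n/k$. So each $\omega\in\mathcal B_m$ has at least $n^{D+kp+1+p-o(1)}$ switchings.

Now fix a configuration $\omega'$ that arises in this way. We count the pairs $(\omega,\text{switching})$ that produce it. Steps (1) and (2) alter at most $D+kp+1$ rows, and step (3) adds $p$ columns. Hence $\omega'$ has bounded corank, and there are $O(1)$ possibilities for the resulting flow. By (ii), that flow has at most $b+p$ columns of label $z$. So there are $O(1)$ possibilities for the inserted columns, and these determine the receivers. There are at most $n^{D+1}$ choices for the donors and the sink. The receivers and the sink carry $O(\Delta)$ slots, so there are $(D+1)^{O(\Delta)}=n^{o(1)}$ ways to specify which slots were moved and from which donors. These data determine $\omega$ and the switching. Thus at most $n^{D+1+o(1)}$ pairs produce $\omega'$.

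Summing $w(\omega')$ over all pairs and using \eqref{eq:weight}, we obtain
\[
n^{D+1+p-o(1)}\,w(\mathcal B_m)\le n^{D+1+o(1)}\sum_{\omega'}w(\omega')\le n^{D+1+o(1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hit}]
Take $b=|N|$ and $\gamma=\delta q^{-s}$. There are only boundedly many pairs $(z,B)$, and $p\ge2$. So w.h.p.\ the process avoids $\mathcal B_m$ for all $z$, all $B$ and all $m\le2n$. Assume this and the conclusion of Lemma \ref{lem:girth}.

Let $m=\tau_s\le n+s$. Take an $s\times m$ matrix whose rows form a basis of the kernel of our matrix at time $m$. Its columns $y_1,\dots,y_m$ form a flow, and they represent the dual matroid $M_m^*$.

The values that occur in at least $\gamma n$ slots span $\Gamma$. Otherwise some nonzero linear functional $\phi$ vanishes on all of them. Then $(\phi(y_j))_{j\le m}$ is a nonzero kernel vector with fewer than $q^s\gamma n=\delta n$ nonzero entries, contrary to Lemma \ref{lem:girth}. So (i) holds for some basis $B$. Consequently every $z\in\Gamma$ is the label of more than $|N|$ columns.

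The matroid $N^*$ is represented by $|N|$ vectors in $\Gamma$, so it is isomorphic to a restriction of $M_m^*$. Hence $M_m$ has an $N$-minor, and $\tau(N)=\tau_s$.

For the second assertion, condition on $\tau_{s+1}=m+1$ and on the multiset of the first $m$ columns. The order of these columns is still uniformly random. They contain a circuit, and outside an event of total probability $o(1)$ it has size at least $\delta n\ge\delta m/2$. If $\tau_{s+1}-\tau_s>T$, then $\nu_{m-T}=\nu_m$, so the last $T$ columns all avoid this circuit. This has conditional probability at most $(1-\delta/2)^T$.
\end{proof}

\section{Creating independent variables}

From now on $\F$ and $\cP$ are arbitrary. A \emph{batch of density $d$} consists of $\Po(dn/k)$ independent random columns. It is a Poisson process on pairs (tuple, type), and a union of independent batches is a batch whose density is the sum of their densities. It suffices to prove the conclusions of Theorem \ref{thm:univ} for a batch of any fixed density $d>d_k$.

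Call $\cP$ \emph{affine} if $\sum_i\sigma_i=0$ for every type $\sigma$. This happens, for example, over $\F_2$ with $k$ even. Call a subspace $V\subseteq\F^n$ \emph{admissible} if there is a set $X$ of columns such that either $V=\spn X$, or $\cP$ is affine and $V=\spn X+\F e_v$ for some vertex $v$.

In both cases the images in $\F^n/V$ of the other columns, including any added later, represent the contraction by $X$. In the second case this is because all columns lie in the hyperplane $H$ of vectors with coordinate sum zero, and $V\cap H=\spn X$. Contracting further columns amounts to adding them to $V$, which keeps $V$ admissible.

A set $X$ of columns \emph{freezes} a set $Z$ of vertices if some admissible space arising from $X$ contains $e_v$ for all $v\in Z$.

\begin{lemma}\label{lem:freeze}
For every $d>d_k$ there is $\alpha\in(1/2,1)$ with $d\alpha^{2k-4}>1$ such that w.h.p.\ the first $\lfloor dn/k\rfloor$ columns freeze a set of at least $\alpha n$ vertices.
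\end{lemma}

\begin{proof}
Choose $d_0\in(d_k,d)$, let $a$ maximize $\Psi_{d_0}$, and put $\mu=d_0a^{k-1}$. We have $\Psi_{d_0}(a)>0=\Psi_{d_0}(0)$, and
\[
\Psi_{d_0}'(x)=d_0(k-1)x^{k-2}\big(1-e^{-d_0x^{k-1}}-x\big).
\]
So $0<a<1$ and $a=1-e^{-\mu}$. The inequality $\Psi_{d_0}(a)>0$ now gives
\[
k<\frac{\mu(e^\mu-1)}{e^\mu-1-\mu}=\mu+\frac{\mu^2}{e^\mu-1-\mu}<\mu+2.
\]
Thus $\mu>k-2$, and $a^{k-2}>1-(k-2)e^{-(k-2)}>1/2$. It follows that
\[
d_0a^{2k-4}=\mu a^{k-3}>1,
\]
using $\mu>1$ for $k=3$ and $\mu>2$ for $k\ge4$. Choose $\alpha\in(1/2,a)$ with $d\alpha^{2k-4}>1$, and let $\eps>0$ be sufficiently small.

\emph{A new column is often dependent.} At $d_0$, the derivative of $\Psi_d(a)$ with respect to $d$ is $a^k/k$. So there is $d_1\in(d_0,d)$ with
\[
\psi(d_1)-\psi(d_0)\ge(d_1-d_0)(a^k-\eps)/k.
\]
Let $V_j$ be the span of the first $j$ columns, and let $\pi_j$ be the conditional probability that a new random column lies in $V_j$. The sequence $\pi_j$ is nondecreasing, and $\nu_j-\sum_{i<j}\pi_i$ is a martingale with bounded increments. Put $m_1=\lfloor d_1n/k\rfloor$. By Lemma \ref{lem:rank} and Azuma's inequality, w.h.p.\ $\pi_{m_1}\ge a^k-2\eps$. Assume this.

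\emph{Many unit vectors are almost in the span.} We use a greedy form of the pinning idea in \cite{ACGM,CEGHR}. Start with $V'=V_{m_1}$. As long as we can add $k-1$ unit vectors to $V'$ so that the number of unit vectors in $V'$ grows by at least $\eps n$, we do so. At the end $\dim(V'/V_{m_1})\le k/\eps$. Let $Z'=\{v:e_v\in V'\}$.

If a new random column lies in $V'$ and $v_i\notin Z'$, then
\[
e_{v_i}\in\big(V'+\spn\{e_{v_l}:l\ne i\}\big)\setminus V'.
\]
By the stopping rule, this has probability at most $\eps+o(1)$ for each $i$. Hence $\pi_{m_1}\le(|Z'|/n)^k+k\eps+o(1)$. Since $\eps$ is small, $(1-\eps)|Z'|\ge\alpha n$.

\emph{Removing the added unit vectors.} Fix a type $\sigma$, with $\sum_i\sigma_i\ne0$ unless $\cP$ is affine. For $j\ge m_1$, let $\theta_j$ be the proportion of tuples in $(Z')^k$ for which $\sum_i\sigma_ie_{v_i}\notin V_j$. This proportion is nonincreasing. While $\theta_j\ge\eps$, the next column lies in $V'\setminus V_j$ with probability bounded away from zero. Each such column increases $\dim(V_j\cap V')$, and this can happen at most $k/\eps$ times. So w.h.p.\ $\theta_m<\eps$ at time $m=\lfloor dn/k\rfloor$.

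By averaging, we can fix $v_2,\dots,v_k$ so that $\sum_i\sigma_ie_{v_i}\in V_m$ for all $v_1$ in a set $Z\subseteq Z'$ of size at least $(1-\eps)|Z'|$. The vectors $e_v$ with $v\in Z$ are all congruent modulo $V_m$. If $\cP$ is affine, this shows that $Z$ is frozen. Otherwise, since $(1-\eps)^k>\eps$, some tuple in $Z^k$ satisfies $\sum_i\sigma_ie_{v_i}\in V_m$. As $\sum_i\sigma_i\neq0$, it follows that $e_v\in V_m$ for all $v\in Z$.
\end{proof}

The next lemma is the main step. It keeps half of the vertices frozen while making many small groups of other vertices represent independent vectors. The inequality $d\alpha^{2k-4}>1$ ensures that the groups are large enough to be connected by a sparse further batch.

\begin{lemma}\label{lem:clusters}
Let $d>d_k$ and $K>0$. There are constants $\kappa>0$ and $\ell\in\mathbb N$ with $\kappa\ell^2\ge K$ such that w.h.p.\ a batch of density $d$ has an admissible space $V$ with the following properties.
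\begin{enumerate}[\rm(i)]
\item There is a set $Z$ of at least $n/2$ vertices with $e_v\in V$ for all $v\in Z$.
\item There are at least $\kappa n$ disjoint sets $C_i$ of $\ell$ vertices, called clusters, and linearly independent vectors $f_i\in\F^n/V$, such that $e_v$ has image $f_i$ for all $v\in C_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $d'\in(d_k,d)$, and let $\alpha'$ be given by Lemma \ref{lem:freeze} for $d'$. Choose $\alpha\in(1/2,\alpha')$ so that $\beta=\alpha^{k-2}$ satisfies $d\beta^2>1$. Let $h$ be a large constant. Declare each vertex a \emph{root} independently with probability $\rho=h^{-3}d^{-h}$.

A column with tuple $(v_1,\dots,v_k)$ and type $\sigma$ provides a \emph{step} from $v_i$ to $v_{i+1}$ for each $i$ modulo $k$. The \emph{gain} of this step is $-\sigma_i/\sigma_{i+1}$, and its \emph{sides} are the other $k-2$ vertices of the column. A \emph{walk} is a sequence of consecutive steps using distinct columns, and its gain is the product of their gains. A vertex is \emph{reached} from $r$ if it is the end of a walk from $r$ of length between $0$ and $h$.

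We use the standard local convergence of sparse random hypergraphs. For each fixed radius, the empirical distribution of vertex neighbourhoods converges in probability to the distribution of the neighbourhood of the origin in the hypertree $\mathcal T$ in which every vertex spawns $\Po(d)$ new columns. This includes the types, the positions of vertices within columns, and any independent identically distributed vertex labels.

\emph{Step 1: freezing the unreached vertices.}
Let $W$ be the set of vertices reached from roots, and let $U=[n]\setminus W$. In $\mathcal T$, the expected number of walks of length $j$ ending at the origin is $d^j$. So the origin is reached from a root with probability at most
\begin{equation}\label{eq:reach}
\rho\sum_{j=0}^hd^j\le 2h^{-2}.
\end{equation}
Hence w.h.p.\ $|W|\le3n/h^2$.

Let $\mathcal F$ consist of the roots, the set $W$, and the columns meeting $W$. For a fixed set $W_0$, the event $W=W_0$ is determined by the roots and the columns meeting $W_0$. So, given $\mathcal F$, the columns inside $U$ still form a Poisson process with their original intensities. For large $h$, w.h.p.\ there are at least $d'|U|/k$ of them, and they freeze at least $\alpha'|U|$ vertices of $U$.

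Draw a number from the binomial distribution with parameters $|U|$ and $\alpha$. Choose $Z$ uniformly among the subsets of $U$ of that size that are frozen by the columns inside $U$. If there is none, choose uniformly among all subsets of $U$ of that size. W.h.p.\ $Z$ is frozen and $|Z|\ge n/2$.

Given $\mathcal F$, the law of $Z$ is invariant under permutations of $U$. Therefore $(\mathcal F,Z)$ has the same law as $(\mathcal F,Z^*\cap U)$, where $Z^*$ contains each vertex of $[n]$ with probability $\alpha$, independently of everything else.

\emph{Step 2: good walks.}
Let $g$ be a most likely value of a product of $h$ independent step gains, and let $p_h$ be its probability. For every $\eps>0$, some finite set $G$ of gains has probability at least $1-\eps$. Since multiplication is commutative, there are at most $(h+1)^{|G|}$ products of $h$ members of $G$. So $p_h\ge(1-\eps)^h(h+1)^{-|G|}$, and hence $p_h=e^{-o(h)}$ as $h\to\infty$.

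For a root $r$, let $H_r$ be the hypergraph of the columns used by walks from $r$ of length at most $h$. Call a walk of length $h$ from $r$ \emph{clean} if the incidence graph of $H_r$ is a tree and no vertex in any column of the walk is reached from another root. Call it \emph{good} if it is clean, has gain $g$, and has all its sides in $Z$.

If the incidence graph of $H_r$ is a tree, then every walk from $r$ of length at most $h$ is a path in that tree. So distinct walks have distinct ends, and no side of such a walk is reached from $r$. In particular, the sides of a clean walk lie in $U$. Since goodness is determined by $(\mathcal F,Z)$, we may replace $Z$ by $Z^*$ when computing the joint law of the numbers of good walks. These numbers then depend only on neighbourhoods of bounded radius.

\emph{Step 3: counting.}
Make the origin of $\mathcal T$ a root. Let $Y$ be the number of walks of length $h$ from the origin with all sides in $Z^*$, and let $Y_0\le Y$ be the number of good ones. The variable $Y$ is the size of generation $h$ of a branching process with offspring law $\Po(d\beta)$. Since $d\beta>1$, we have $\E Y^2\le C(d\beta)^{2h}$ with $C$ independent of $h$.

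The expected number of walks counted by $Y$ that have gain $g$ is $p_h(d\beta)^h$. The columns of such a walk contain at most $kh$ vertices. By the Poisson property, conditionally on the presence of the walk, the remaining columns form independent copies of $\mathcal T$ attached at these vertices. A walk from another root, stopped when it first meets one of these vertices, lies in one of the copies. By \eqref{eq:reach}, our walk fails to be clean with probability at most $2k/h\le1/2$. So $\E Y_0\ge p_h(d\beta)^h/2$, and the Paley--Zygmund inequality gives
\[
\Pr(Y_0\ge\E Y_0/2)\ge\frac{(\E Y_0)^2}{4\,\E Y^2}\ge\frac{p_h^2}{16C}.
\]
Put $\ell=\lceil\E Y_0/2\rceil$ and $\kappa=\rho p_h^2/(32C)$. By local convergence, w.h.p.\ at least $\kappa n$ roots have at least $\ell$ good walks each. Moreover,
\[
\kappa\ell^2\ge(d\beta^2)^he^{-o(h)}\ge K
\]
when $h$ is large.

\emph{Step 4: contracting.}
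Let $V$ be spanned by the columns inside $U$, the columns of all good walks, and, in the affine case, one vector $e_v$ with $v\in Z$. Then $V$ is admissible and (i) holds. For each step of a good walk we have $e_{v_{i+1}}\equiv-(\sigma_i/\sigma_{i+1})e_{v_i}$ modulo $V$. So $e_v\equiv ge_r$ whenever $v$ is the end of a good walk from $r$. For each root $r$ found in Step 3, take $\ell$ such ends as its cluster.

It remains to show that the images of these vectors $e_r$ are independent. Define a linear functional $\phi_r$ as follows. If a good walk from $r$ visits $v$, let $\phi_r(e_v)$ be the gain of its initial segment from $r$ to $v$. Otherwise let $\phi_r(e_v)=0$. This functional vanishes on $\F^U$, and by the definition of gain it vanishes on the columns of good walks from $r$. By cleanness, it also vanishes on every vertex in a column of a good walk from another root. Hence $\phi_r$ vanishes on $V$, takes the value $1$ on $e_r$, and vanishes on $e_{r'}$ for the other selected roots $r'$.
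\end{proof}

For the rest of the paper, fix a type $\zeta$. A \emph{block system} consists of an admissible space $V$, a set $Z$ of at least $n/2$ vertices with $e_v\in V$ for $v\in Z$, and a family of \emph{blocks}. A block $b$ of \emph{size} $x$ consists of a vector $f_b\in\F^n/V$ and two sets $b^+,b^-$ of $x$ vertices each, such that
\[
e_v\equiv f_b\quad(v\in b^+),\qquad e_v\equiv-(\zeta_1/\zeta_2)f_b\quad(v\in b^-).
\]
We require that all the sets $b^\pm$ are disjoint and that the vectors $f_b$ are linearly independent.

\begin{proposition}\label{prop:blocks}
For every $d>d_k$ there is $\eta>0$ such that w.h.p.\ a batch of density $d$ has the following property. For every list of positive integers with sum at most $\eta n$, there is a block system whose blocks have these sizes.
\end{proposition}

\begin{proof}
As in work on complete minors of random graphs \cite{FKO}, we find a long path and cut it into pieces. Choose $d'\in(d_k,d)$ and apply Lemma \ref{lem:clusters} to a batch of density $d'$, with $K$ large. Take two disjoint families $I,J$ of $L=\lfloor\kappa n/2\rfloor$ clusters. Expose a new batch of density $d-d'$. Join $i\in I$ to $j\in J$ if some new column of type $\zeta$ has $v_1\in C_i$, $v_2\in C_j$, and all other vertices in $Z$.

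Given subfamilies of $I$ and $J$ with at least $L/8$ members each, the number of columns joining them is Poisson with mean at least $\theta\kappa^2\ell^2n\ge\theta K\kappa n$. Here $\theta>0$ does not depend on $K$. There are at most $2^{\kappa n}$ pairs of subfamilies. So for large $K$, w.h.p.\ every such pair is joined by an edge.

We now use the depth-first search argument of \cite{BKS}. At some moment of a depth-first search, the set $A$ of finished vertices and the set $B$ of unvisited vertices have equal size. There are no edges between $A$ and $B$, and the remaining vertices form a path. Suppose this path has fewer than $L/4$ vertices. Then $|A|=|B|>7L/8$, and by symmetry we may assume $|A\cap I|>7L/16$. It follows that $|B\cap J|<L/8$, so $|B\cap I|>3L/4$. This contradicts $|I|=L$.

So there is a path through at least $L/4$ clusters. Take $\eta=\kappa/20$. For each integer $x$ in the list, choose a separate segment of $2x$ clusters, and contract one column for each of its edges. Contracting the edge $ij$ imposes the relation $f_j=-(\zeta_1/\zeta_2)f_i$. Each segment therefore spans a one-dimensional space, and these spaces are independent. Form $b^+$ from one vertex of each of its clusters in $I$, and $b^-$ from one vertex of each of its clusters in $J$.
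\end{proof}

\section{Building the minors}

\subsection{Wires and gates}
In a block system, a \emph{wire} from $b$ to another block $b'$ is a column of type $\zeta$ with $v_1\in b^+$, $v_2\in(b')^-$, and all other vertices in $Z$. Its image is $\zeta_1(f_b-f_{b'})$. Contracting a forest of wires \emph{merges} the blocks in each component into one block, and the result is again a block system.

Let $\Sigma$ be a finite set of types. A \emph{kind} is a pair $(\sigma,j)$ with $\sigma\in\Sigma$ and $j\in\{1,2,3\}$. A \emph{gate} of this kind on distinct blocks $b_1,\dots,b_j$ is a column of type $\sigma$ with $v_i\in b_i^+$ for $i\le j$ and $v_i\in Z$ for $i>j$. Its image is $\sum_{i\le j}\sigma_if_{b_i}$. No column is both a wire and a gate.

\begin{lemma}\label{lem:gates}
Fix $\Sigma$ and $\eps>0$. There is $\theta>0$ with the following property. Given a block system with $J$ blocks and a number $0<x\le n$, call a family of blocks large if its total size is at least $x$. With probability $1-O(4^Je^{-\theta x^3/n^2})$, a new batch of density $\eps$ contains
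\begin{enumerate}[\rm(i)]
\item a wire between any two disjoint large families, and
\item for every kind $(\sigma,j)$ and any $j$ disjoint large families, a gate of that kind whose $i$th block belongs to the $i$th family for each $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $O(4^J)$ requirements. A requirement involving $j\le3$ families is met by at least $x^j(n/2-k)^{k-j}$ tuples, each with intensity $\Omega(n^{1-k})$. So the number of suitable columns is Poisson with mean $\Omega(n(x/n)^j)=\Omega(x^3/n^2)$. Take a union bound.
\end{proof}

A \emph{$\Sigma$-matrix} is a matrix without zero rows in which every column has the form $\sum_{i\le j}\sigma_ie_{a_i}$, for some kind $(\sigma,j)$ and distinct rows $a_1,\dots,a_j$.

We can obtain such a matrix as follows. Choose a gate of the correct kind for each column, using pairwise disjoint sets of blocks. Each nonzero entry then has its own block. Merge, using wires, the blocks that belong to the same row, keeping different rows separate. In the basis given by the merged blocks, the images of the gates are exactly the columns of the matrix. Thus its matroid is a minor.

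\begin{proposition}\label{prop:route}
For every $d>d_k$ and finite $\Sigma$ there is $c>0$ such that w.h.p.\ the matroid of a batch of density $d$ contains, as minors, the matroids of all $\Sigma$-matrices with at most $cn/\log n$ columns.
\end{proposition}

\begin{proof}
We route short disjoint paths in an expanding graph, in the spirit of \cite{KR}. Apply Proposition \ref{prop:blocks} at a density $d'\in(d_k,d)$. Let $\xi>0$ be small, and put
\[
L=\lfloor\xi n\rfloor,\qquad t=\Big\lfloor\frac{L}{27\log_2n}\Big\rfloor.
\]
Take $4L$ blocks of size $\lfloor\eta n/(8L)\rfloor$, called \emph{routers}, and $9t$ blocks of size $\lfloor\eta n/(18t)\rfloor$, called \emph{terminals}. There are at most $5\xi n$ blocks. Any $L$ routers, and any $t$ terminals, have total size at least $x=\eta n/36$. For small $\xi$, w.h.p.\ the remaining batch of density $d-d'$ satisfies Lemma \ref{lem:gates} with this $x$. The rest of the proof is deterministic. Let $G$ be the graph on the blocks whose edges are the wires.

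Let $R$ be a set of at least $3L$ routers, and put $r=\lceil\log_2L\rceil$. Call a member of $R$ \emph{central} if its ball of radius $r$ in $G[R]$ has at least $L$ vertices. We claim that any set $X_0$ of $L$ members of $R$ contains a central one.

This follows from a standard halving argument (compare \cite{Mon}). Suppose the ball of radius $i$ around $X_i$ in $G[R]$ has at least $L$ vertices. By Lemma \ref{lem:gates}(i), the ball of radius $i+1$ has more than $|R|-L\ge2L$ vertices. Split $X_i$ into two parts as equal as possible. For one of the parts, which we call $X_{i+1}$, the ball of radius $i+1$ has at least $L$ vertices. After $r$ rounds a single router remains. This proves the claim, and so at least $L$ routers are central.

Call a terminal \emph{live} if it has a central neighbour, and \emph{dead} otherwise. We have three facts.
\begin{enumerate}[(1)]
\item Fewer than $t$ terminals are dead, by Lemma \ref{lem:gates}(i).
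\item Any two live terminals are joined by a path whose interior consists of at most $2r+2\le3\log_2n$ members of $R$. Indeed, the balls around two central routers either intersect or are joined by an edge.
\item A dead terminal stays dead when $R$ shrinks.
\end{enumerate}

Now take any $\Sigma$-matrix with at most $t$ columns. By Lemma \ref{lem:gates}(ii), any $3t$ terminals support a gate of any given kind. Choose a gate for each column, on pairwise disjoint sets of terminals. Call each pair of consecutive nonzero entries in a row a \emph{link}. There are at most $3t$ links, and each column is involved in at most six.

Start with $R$ equal to the set of all routers. While some link has no path, do the following.
\begin{itemize}
\item If both its terminals are live, give it a path as in (2), and remove the interior of that path from $R$.
\item Otherwise, discard a gate containing one of its dead terminals, and discard the paths of the links involving that gate. Replace the gate by one of the same kind on terminals that have never been used. No routers are returned to $R$.
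\end{itemize}

As long as $|R|\ge3L$, facts (1) and (3) show that fewer than $t$ replacements occur, since each discards a different dead terminal. So at most $6t$ terminals are ever used, and a replacement gate is always available. Also, at most $3t+6t$ paths are ever chosen, and they use at most $27t\log_2n\le L$ routers. By induction, $|R|\ge3L$ holds throughout, and the procedure terminates.

At the end, the paths belonging to each row form a single path through its terminals. These paths are disjoint for different rows. Contracting their wires performs the required merges.
\end{proof}

\subsection{Field arithmetic}
Let $S\subseteq\F_0$ be finite, with $0,1\in S$. A \emph{program} over $S$ of length $w$ is a sequence $u_1,\dots,u_w\in\F_0^r$, where $r\ge1$, that begins with the $r$ unit vectors. Every later term is either a sum of two earlier terms or an earlier term multiplied by a member of $S$. The next lemma is in the spirit of von Staudt's encoding of arithmetic by incidences.

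\begin{lemma}\label{lem:arith}
For each such $S$ there are a finite set $\Sigma$ of types and a constant $C$ with the following property. For every program $u_1,\dots,u_w$ over $S$ there are a $\Sigma$-matrix with at most $Cw$ columns, a set $X$ of its columns, and rows $a_1,\dots,a_w$, such that:
\begin{enumerate}[\rm(i)]
\item the quotient by $\spn X$ is isomorphic to $\F^r$, with $e_{a_i}$ mapped to $u_i$;
\item the columns outside $X$ are $\zeta_1e_{a_1},\dots,\zeta_1e_{a_w}$.
\end{enumerate}
In particular, the matroid of $u_1,\dots,u_w$ is a minor of the matroid of this matrix.
\end{lemma}

\begin{proof}
Write $\bar e_a$ for the image of $e_a$ in the cokernel of a matrix, that is, in the quotient by its column span. A \emph{$\lambda$-gadget} is a $\Sigma$-matrix, for some finite $\Sigma$, with two distinct rows $a,b$, such that its cokernel is one-dimensional, $\bar e_a\ne0$, and $\bar e_b=\lambda\bar e_a$.

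The column span of a gadget has a basis of the form $\{e_x-\lambda_xe_a:x\ne a\}$. So we can attach a fresh copy to any matrix by identifying $a$ with an existing row. This leaves the cokernel unchanged and creates a new row with image $\lambda\bar e_a$.

Let $\Lambda$ be the set of $\lambda$ for which a gadget exists. Concatenating gadgets shows that $\Lambda$ is closed under products. Exchanging $a$ and $b$ shows that it is closed under inverses of nonzero elements. A single column with two nonzero entries, together with permutation invariance, shows that $-\sigma_i/\sigma_j\in\Lambda$ for every type $\sigma$ and all $i\ne j$. Hence
\[
-1=(-\zeta_1/\zeta_2)(-\zeta_2/\zeta_3)(-\zeta_3/\zeta_1)\in\Lambda,
\]
and $\Lambda$ contains every ratio $\sigma_i/\sigma_j$.

We can also add. Given rows $a,b$ of any matrix, attach gadgets to create new rows $a',b'$ with
\[
\bar e_{a'}=-(\zeta_3/\zeta_1)\bar e_a,\qquad \bar e_{b'}=-(\zeta_3/\zeta_2)\bar e_b.
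\]
Then add a new row $x$ and the column $\zeta_1e_{a'}+\zeta_2e_{b'}+\zeta_3e_x$. The cokernel is unchanged, and $\bar e_x=\bar e_a+\bar e_b$. So $\Lambda$ is closed under addition. It is therefore a field containing $\F_0$.

Fix a gadget for each member of $S$. Let $\Sigma$ consist of the types used in these gadgets and in the addition construction. Start with $r$ rows and no columns, and carry out the program one term at a time. Let $X$ be the set of columns created, and finally append the columns in (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:univ}}
Proposition \ref{prop:route} and Lemma \ref{lem:arith} give a constant $c_0>0$ such that w.h.p.\ the matroids of all programs over $S$ of length at most $c_0n/\log n$ are minors. If $\F_0$ is finite, we may take $S=\F_0$.

\smallskip
\noindent\textbf{Part (a).} Consider a matrix over $S$ with at most $w$ columns and at most $w$ nonzero entries. We may assume it has at most $w$ rows. Computing each column entry by entry gives a program of length $O(w)$ that contains the columns as separate terms.

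\smallskip
\noindent\textbf{Part (c).} We use Lupanov's method \cite{Lup}. Let $t=\lfloor c\sqrt n\rfloor$. It suffices to consider $t\times t$ matrices over $\F_q$. Split the rows into $O(t/\log t)$ groups of size at most $\log_qt$. For each group, list all vectors supported on it, in order of increasing support size. There are at most $t$ of them, and each is a multiple of a unit vector or a sum of two earlier ones. Each column of the matrix is then a sum of $O(t/\log t)$ listed vectors. This gives a program of length $O(t^2/\log t)=O(c^2n/\log n)$, which is short enough when $c$ is small.

\smallskip
\noindent\textbf{Part (b).} We use the following theorem of Fountoulakis, K\"uhn and Osthus \cite{FKO}: for every $\lambda>1$ there is $c_\lambda>0$ such that w.h.p.\ $G(L,\lambda/L)$ has a complete minor on at least $c_\lambda\sqrt L$ vertices.

Choose $d'\in(d_k,d)$, and split the remaining density $d-d'$ equally between two further batches. For a small constant $\xi$, Proposition \ref{prop:blocks} gives $L=\lfloor\xi n\rfloor$ blocks of size $\lfloor\eta/\xi\rfloor$. Order the blocks and expose the first further batch. The numbers of wires from $b$ to $b'$, for $b<b'$, are independent Poisson variables. Their mean is at least $\theta\lfloor\eta/\xi\rfloor^2/n$, where $\theta>0$ does not depend on $\xi$. For small $\xi$, the graph of wires can therefore be coupled to contain $G(L,2/L)$.

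W.h.p.\ this random graph has maximum degree at most $\log n$ and a $K_s$-minor with $s=\lfloor c_1\sqrt n\rfloor$, for some constant $c_1>0$. Each branch set then contains at least $(s-1)/\log n$ blocks. Merge each branch set along a spanning tree. We obtain $s$ blocks, each of size at least $(s-1)/\log n$, with a wire between every two. These wires have images $\pm\zeta_1(f_b-f_{b'})$, so they represent $M(K_s)$.

\smallskip
\noindent\textbf{Part (d).} Continue with these $s$ blocks. Take $\Sigma$ and $C$ from Lemma \ref{lem:arith} for $S=\F_q$. Put $t=\lfloor s/6\rfloor$ and $x=t(s-1)/\log n$. Since $x^3/n^2=\Omega(n/\log^3n)$ and $s=O(\sqrt n)$, w.h.p.\ the last batch satisfies Lemma \ref{lem:gates}. So any $3t$ blocks support a gate of every kind.

Given a $\Sigma$-matrix with at most $t$ columns, we can now choose its gates greedily on disjoint blocks, and merge the blocks of each row using wires of the complete graph. Afterwards, any two distinct rows $a,a'$ are still joined by a wire, whose image is $\pm\zeta_1(e_a-e_{a'})$.

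Let $h$ be maximal with $2Cq^h\le t$. Write $\F_q^{2h}=Q_1\oplus Q_2$, where $Q_1,Q_2$ are coordinate subspaces of dimension $h$. There is a program of length at most $2q^h$ that lists $Q_1\cup Q_2$. Build the $\Sigma$-matrix given by Lemma \ref{lem:arith} for this program, and contract the set $X$.

Every nonzero vector of $\F_q^{2h}$ equals $u-u'$ for distinct vectors $u\in Q_1$ and $u'\in Q_2$. Up to a nonzero scalar, it is therefore the image of a wire. We have obtained $\PG(2h-1,q)$ as a minor, and $q^{2h}=\Theta(t^2)=\Theta(n)$.

This proves Theorem \ref{thm:univ}. Theorem \ref{thm:fields}(b) follows from part (a), with $S$ containing the entries of a representation of the given matroid. \qed

\appendix
\section{Proof of Lemma \ref{lem:rank}}

The proof uses interpolation, pinning and the Aizenman--Sims--Starr scheme, as in \cite{ACGM,CEGHR}. Put $\Phi(a)=\Psi_d(a)+1-d/k$. The codimension of the span of the first $m$ columns is $n-m+\nu_m$. Changing one column changes it by at most one, so it is concentrated within $o(n)$ of its mean. Using a Poisson number of columns, and choosing their vertices with replacement, changes the mean by $o(n)$.

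Let $A(n,\lambda,u)\subseteq\F^n$ be spanned by $\Po(\lambda)$ such columns and $\Po(un)$ uniformly random unit vectors. We must show that
\[
\E\codim A(n,dn/k,0)/n\to\max\Phi.
\]
Below, $\alpha$ denotes the proportion of unit vectors contained in the subspace under discussion.

\emph{Lower bound.} Fix $a\in[0,1]$ and put
\[
F(t)=\E\codim A\big(n,tdn/k,(1-t)da^{k-1}\big)/n.
\]
Then $F(0)=e^{-da^{k-1}}$. A new column lies in the subspace with probability at least $\alpha^k$, and a new unit vector does so with probability $\alpha$. Differentiating the Poisson expectations gives
\[
F'(t)\ge\E\Big[-\frac dk(1-\alpha^k)+da^{k-1}(1-\alpha)\Big]\ge-\frac dk+da^{k-1}-\frac{k-1}{k}da^k,
\]
since $\alpha^k-ka^{k-1}\alpha\ge-(k-1)a^k$. Hence $F(1)\ge\Phi(a)$.

\emph{Upper bound.} Fix $u>0$ and let $f(n)=\E\codim A(n,dn/k,u)$. Let $B=A(n,\lambda,u)$, where
\[
\lambda=\frac{d(n+1)}k\Big(\frac n{n+1}\Big)^k=\frac{dn}k-\frac{(k-1)d}k+o(1).
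\]
For fixed $j$, the laws of $\Po(un)$ and $\Po(un)+j$ are at total variation distance $o(1)$. So, for independent uniform vertices $v_1,\dots,v_{j+1}$,
\[
\Pr\big(e_{v_{j+1}}\in B+\spn\{e_{v_1},\dots,e_{v_j}\}\big)-\Pr(e_{v_{j+1}}\in B)=o(1).
\]
Consequently, among any bounded number of random unit vectors, those outside $B$ are w.h.p.\ linearly independent modulo $B$.

The space defining $f(n)$ is obtained from $B$ by adding $\Po((k-1)d/k+o(1))$ columns. Thus
\[
f(n)\ge\E\codim B-\frac{(k-1)d}{k}\,\E(1-\alpha^k)-o(1).
\]
The space defining $f(n+1)$ lies in $\F^{n+1}$. It contains a copy of $B$ and $\Po(d+o(1))$ columns that use the vertex $n+1$ exactly once. By the independence just proved, w.h.p.\ each such column that involves an old unit vector outside $B$ lowers the codimension by one. The remaining such columns, if there are any, together lower it by one more. Hence
\[
f(n+1)\le\E\codim B+\E\big[e^{-d\alpha^{k-1}}-d(1-\alpha^{k-1})\big]+o(1).
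\]
Subtracting gives $f(n+1)-f(n)\le\E\Phi(\alpha)+o(1)$, so $\limsup f(n)/n\le\max\Phi$. Removing the added unit vectors increases the expected codimension by at most $un$. Letting $u\to0$ completes the proof. \qed

\end{document}
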